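\documentclass[preprint,10pt]{elsarticle}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\def\endpf{\hbox{\vrule height1.5ex width.5em}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}
\title{Rational varieties of Lefschetz type without full exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth projective rational varieties over $\mathbb C$ whose integral Chow motives are sums of powers of the Lefschetz motive, but whose derived categories have no full exceptional collection. Such varieties exist in every sufficiently large dimension, and the rank of the Grothendieck group can exceed the length of every exceptional collection by an arbitrarily large amount. Their derived categories are those of smooth finite-dimensional DG algebras, so they answer a question of Orlov within the class of rational varieties. The construction has two steps. We first realize an arbitrary smooth projective variety $Y$ as the zero locus of a regular section of a vector bundle on an explicit double blow-up of a product of Grassmannians. From this we obtain a rational variety with an action of $\mathrm{PGL}_2$, for which the Euler form of $Y$ is carried by the nontrivial central character in $\mathrm{SL}_2$-equivariant $K$-theory. The examples arise when $Y$ is a Dolgachev surface.
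\end{abstract}

\begin{keyword}
Exceptional collections \sep Lefschetz motives \sep Finite-dimensional DG algebras \sep Equivariant $K$-theory \sep Dolgachev surfaces
\end{keyword}
\end{frontmatter}

\section{Introduction}

Full exceptional collections were first found on projective spaces by Beilinson \cite{Be} and on Grassmannians and quadrics by Kapranov \cite{Kap}. They are now known to exist on smooth projective toric varieties \cite{Kaw} and on all rational homogeneous spaces \cite{SvdK}. They pass to projective bundles, and to blow-ups along centers that possess one \cite{Or92}. Every variety obtained in these ways is rational, and its integral Chow motive is a sum of powers of the Lefschetz motive.

Much work has gone into deciding whether these two properties are necessary. A full exceptional collection forces the motive to be of this form with rational coefficients \cite{MT,GKMS}, and with integral coefficients in dimension at most three \cite{Go}. Orlov conjectured that it also forces rationality. Lin and Zhang \cite{LZ} proved this for collections of line bundles on surfaces. On the other hand, Lin, Zhang and Zhang \cite{LZZ} recently found fourfolds with full exceptional collections that have neither property.

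Less is known about sufficiency. When the integral Chow motive is a sum of Lefschetz motives, the $K$-motive is that of a finite set of points \cite{GO}, so no additive invariant can exclude a full exceptional collection. Building on work of Perling \cite{Pe}, Vial \cite{Vi} showed that the Euler form does exclude one on every simply connected Dolgachev surface not of type $(2,3)$. These surfaces have Kodaira dimension one. His argument is special to dimension two, and he also showed that the obstruction vanishes as soon as one point is blown up.

The same problem arises in noncommutative geometry. Orlov \cite[Question 3.8]{Or20} asked whether a smooth projective variety can have the derived category of a smooth finite-dimensional DG algebra without having a full semi-exceptional collection. Over $\mathbb C$, a full semi-exceptional collection refines to a full exceptional one. A theorem of Efimov \cite{Ef}, recalled in \S\ref{dg}, provides such an algebra for each of Vial's surfaces. Irrational examples therefore follow at once from \cite{Vi} and \cite{Ef}.

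The aim of this paper is to show that rationality and a Lefschetz motive together are still not sufficient. In particular, Orlov's question has an affirmative answer among rational varieties.
\smallskip

We first fix some terminology. All varieties are irreducible and defined over $\mathbb C$. A smooth projective variety $X$ is of {\it Lefschetz type} if its Chow motive with integral coefficients is a finite direct sum of powers of the Lefschetz motive. Write $\Db(X)$ for the bounded derived category of coherent sheaves and $\chi$ for the Euler form on $K_0(X)$. A sequence $e_1,\dots,e_l\in K_0(X)$ is {\it numerically exceptional} if
\begin{equation}\label{numexc}
\chi(e_i,e_i)=1\ \ \text{for all } i,\qquad \chi(e_j,e_i)=0\ \ \text{for } j>i.
\end{equation}
For $X$ of Lefschetz type, define the non-negative integers
\begin{equation*}
\begin{split}
\delta(X)&:=\rk K_0(X)-\max\{\text{lengths of exceptional collections in }\Db(X)\},\\
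\delta_{\rm num}(X)&:=\rk K_0(X)-\max\{\text{lengths of numerically exceptional sequences}\}.
\end{split}
\end{equation*}
If $X$ has a full exceptional collection, then $\delta(X)=0$. Our main result is the following.

\begin{theorem}\label{main}
Let $b\geq1$ be an integer. In every sufficiently large dimension there is a smooth projective variety $X$ with the following properties.
\begin{enumerate}[label={\rm(\Alph*)}]
\item $X$ is rational and of Lefschetz type.
\item $\delta(X)\geq b$. In particular, $X$ has no full exceptional collection.
\item $\Db(X)$ is equivalent, as a DG category, to the category of perfect modules over a smooth finite-dimensional DG algebra.
\end{enumerate}
\end{theorem}

By Property (B), no exceptional collection on $X$ spans $K_0(X)\otimes\mathbb Q$. Thus $X$ does not even have a collection that is full up to a phantom category. We know of no earlier smooth projective variety that satisfies (A) and has no full exceptional collection.

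Theorem \ref{main} rests on two general statements. Call a section of a vector bundle on a smooth variety {\it transversal} if its zero scheme is smooth of codimension equal to the rank.

\begin{theorem}\label{zero}
Let $Y$ be a smooth projective variety of positive dimension. There are a smooth projective variety $B$, a vector bundle $\mathcal E$ of positive rank on $B$, and a transversal section $s$ of $\mathcal E$ with the following properties.
\begin{enumerate}[label={\rm(\Alph*)}]
\item The zero scheme of $s$ is isomorphic to $Y$.
\item $B$ is obtained from $\mathbb P^N\times\mathbb P^1\times\Gr$, for some $N$ and some Grassmannian $\Gr$, by two blow-ups whose centers are isomorphic to $Y\times\Gr$ and to $Y$.
\end{enumerate}
In particular, $B$ is rational, and it is of Lefschetz type if $Y$ is.
\end{theorem}

Now let $(B,\mathcal E,s)$ be any triple in which $B$ is smooth and projective, $\mathcal E$ has positive rank, and $s$ is transversal with zero scheme $Y$. Fix $d\geq1$, and let $V_1,\dots,V_d$ be two-dimensional vector spaces. The discriminant $q_j$ is a section of $\cO(2)$ on the plane $\mathbb P({\rm Sym}^2V_j)$, and it cuts out the conic $\mathbb P(V_j)$. Set
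\begin{equation}\label{data}
P:=B\times\prod_{j=1}^d\mathbb P({\rm Sym}^2V_j),\qquad
\mathcal V:=\mathcal E\oplus\bigoplus_{j=1}^d\cO_j(2),\qquad f:=(s,q_1,\dots,q_d),
\end{equation}
where $\cO_j(2)$ is pulled back from the $j$-th plane. Our projective bundles parametrize lines. Define
\begin{equation}\label{Xd}
X_d:=\big\{(x,[\xi])\in\mathbb P(\mathcal V^\vee)\ :\ \xi(f(x))=0\big\}.
\end{equation}

\begin{theorem}\label{defect}
Suppose that $Y$ and $B$ are of Lefschetz type and that $B$ is rational.
\begin{enumerate}[label={\rm(\Alph*)}]
\item $X_d$ is a smooth projective rational variety of Lefschetz type, and its dimension is $2\dim B-\dim Y+3d-2$.
\item $\delta(X_d)\geq(2^d-1)\,\delta_{\rm num}(Y)$.
\end{enumerate}
\end{theorem}

We do not claim that our examples are Fano or that they are paved by affine spaces. Whether a paving by affine spaces guarantees a full exceptional collection (see \cite{EL}) is not decided here.
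\medskip

Here is the mechanism behind the proof. The hypersurface (\ref{Xd}) is an instance of the Cayley trick, and Orlov \cite{Or06} described its derived category. That description exhibits many copies of $\Db(Y)$, but an exceptional collection on $X_d$ need not respect any of them. It does, however, respect the action of the connected group $\mathrm{SL}_2^d$, and each of its members has a central character. The equivariant $K$-theory of the plane $\mathbb P({\rm Sym}^2V_j)$ is generated over the representation ring by classes with trivial central character, whereas that of the conic is not. Consequently each nontrivial character singles out one copy of $K_0(Y)$. Taking traces of an element of order four removes the remaining classes from the Euler form. The idea of sorting an exceptional collection by central characters and evaluating equivariant Euler characteristics at such an element is due to Polishchuk \cite{Po}.

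Theorem \ref{zero} is what guarantees a {\it single} copy of $K_0(Y)$ for each nontrivial character. An ordinary blow-up along a center of high codimension would produce several copies, and the obstruction for surfaces would no longer apply.

The paper proceeds as follows. In \S\ref{prelim}, we collect facts on varieties of Lefschetz type and on Dolgachev surfaces. In \S\ref{zeroloci}, we prove Theorem \ref{zero}. In \S\ref{equiv}, we study the equivariant $K$-theory of $X_d$ and prove Theorem \ref{defect}. In \S\ref{dg}, we deduce Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Varieties of Lefschetz type}

Say that a smooth quasi-projective variety $A$ has the {\it K\"unneth property} if the exterior product $\CH_*(A)\otimes\CH_*(T)\rightarrow\CH_*(A\times T)$ is surjective for every smooth quasi-projective variety $T$. The next lemma is standard (compare \cite{To,GO}).

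\begin{lemma}\label{kunneth}
\begin{enumerate}[label={\rm(\alph*)}]
\item The K\"unneth property passes to open subvarieties, to products, and to projectivizations of vector bundles. If a smooth closed subvariety of $A$ and its complement have the property, then so does $A$.
\item A smooth projective variety has the K\"unneth property if and only if it is of Lefschetz type.
\item If $A$ is of Lefschetz type, then $K_0(A)$ is finitely generated, its rank is the sum of the Betti numbers of $A$, and $K_0(A)\otimes K_0(A)\rightarrow K_0(A\times A)$ is surjective.
\end{enumerate}
\end{lemma}

{\noindent\bf Proof of Lemma \ref{kunneth}.}
Part (a) follows from the localization sequence and the projective bundle formula.

Let $A$ be projective with the K\"unneth property. Taking $T=A$, we can write $[\Delta_A]=\sum_i a_i\times b_i$ with homogeneous classes $a_i,b_i$. Hence the motive of $A$ is a direct summand of a finite sum of powers of the Lefschetz motive. There are no nonzero morphisms between distinct powers, and each power has endomorphism ring $\mathbb Z$. Every such summand is therefore again a sum of powers. Conversely, if $A$ is of Lefschetz type, then $[\Delta_A]$ has an expression as above. Letting it act on a class $z\in\CH_*(A\times T)$ gives
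$$z=\sum\nolimits_i b_i\times{\rm pr}_{T*}({\rm pr}_A^*a_i\cdot z).$$
This proves (b).

For (c), the group $\CH_*(A)$ is free, with rank equal to the sum of the Betti numbers. Filter $K_0$ by the dimension of the support. The map $[W]\mapsto[\cO_W]$ sends the Chow groups onto the graded pieces, and it is an isomorphism after tensoring with $\mathbb Q$ (see \cite[Chapter 15]{Fu}). This gives the first two assertions. The last one follows by induction on the filtration of $K_0(A\times A)$, since $\cO_{W\times W'}=\cO_W\boxtimes\cO_{W'}$. \,\,\,$\endpf$

\subsection{Dolgachev surfaces}\label{dolg}

Let $p,q\geq2$ be coprime. A {\it Dolgachev surface of type $(p,q)$} is a relatively minimal projective elliptic surface $Y\rightarrow\mathbb P^1$ with $H^1(\cO_Y)=H^2(\cO_Y)=0$ and exactly two multiple fibers, $pF_p$ and $qF_q$. Such surfaces exist, they are simply connected, and $b_2(Y)=10$ (see \cite{Do}). Moreover, $\CH_0(Y)=\mathbb Z$ by \cite{BKL}. A complex surface with $\CH_0=\mathbb Z$ and torsion-free integral cohomology is of Lefschetz type \cite[\S2]{GO}. So $Y$ is of Lefschetz type and $\rk K_0(Y)=12$.

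Choose integers $\alpha,\beta$ with $\alpha q+\beta p=1$, and put $\kappa:=\alpha F_p+\beta F_q$. Numerically, a general fiber is $F\equiv pq\kappa$, while $F_p\equiv q\kappa$ and $F_q\equiv p\kappa$. Thus $\kappa\not\equiv0$ and $\kappa^2=0$. The canonical bundle formula gives
\begin{equation}\label{canon}
K_Y\equiv-F+(p-1)F_p+(q-1)F_q\equiv m\kappa,\qquad m:=pq-p-q.
\end{equation}

The following is a special case of Vial's theorem \cite{Vi}. We include a short proof, which uses the well-known passage from exceptional sequences on surfaces to products of transvections in $\mathrm{SL}_2(\mathbb Z)$ (see \cite{HT}).

\begin{lemma}\label{vial}
If $m\geq6$, then $\delta_{\rm num}(Y)\geq1$. This applies, for instance, to type $(3,5)$.
\end{lemma}

{\noindent\bf Proof of Lemma \ref{vial}.}
Define $w:K_0(Y)\rightarrow\mathbb Z^2$ by $w(x):=(\rk x,\ \kappa\cdot c_1(x))$. Its image has finite index. By (\ref{canon}) and the Riemann--Roch theorem,
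\begin{equation}\label{skew}
\Omega(x,y):=\chi(x,y)-\chi(y,x)=-m\det\big(w(x),w(y)\big),\qquad w(x\otimes\omega_Y)=w(x).
\end{equation}

Suppose that $e_1,\dots,e_{12}$ satisfy (\ref{numexc}). Then they form a basis of $K_0(Y)\otimes\mathbb Q$, on which $\chi$ is nondegenerate. Put $T_i(x):=x-\Omega(e_i,x)e_i$. We claim that
\begin{equation}\label{serre}
T_1T_2\cdots T_{12}(x)=x\otimes\omega_Y\qquad\text{in }K_0(Y)\otimes\mathbb Q.
\end{equation}
Indeed, the left-hand side is $x':=x-\sum_i a_ie_i$, where
$$a_i=\Omega\Big(e_i,\,x-\sum\nolimits_{j>i}a_je_j\Big)=\Omega(e_i,x)-\sum\nolimits_{j>i}a_j\chi(e_i,e_j).$$
For every $i$, it follows that
$$\chi(e_i,x')=\chi(e_i,x)-a_i-\sum\nolimits_{j>i}a_j\chi(e_i,e_j)=\chi(x,e_i)=\chi(e_i,x\otimes\omega_Y),$$
where the last equality is Serre duality. This proves (\ref{serre}).

By (\ref{skew}), we have $w\circ T_i=A_i\circ w$, where $A_i(v):=v+m\det(w(e_i),v)\,w(e_i)$. Hence $A_1\cdots A_{12}=1$ in $\mathrm{SL}_2(\mathbb Z)$. Discard the factors with $w(e_i)=0$, which are trivial, and let $l$ be the number of factors that remain. We have $l\geq1$ because $w\neq0$. Each remaining factor is conjugate in $\mathrm{SL}_2(\mathbb Z)$ to $U^{mk^2}$ for some integer $k\geq1$, where $U:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

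Rademacher's functions $\varphi,\psi:\mathrm{SL}_2(\mathbb Z)\rightarrow\mathbb Z$ have the following properties \cite[Chapter 4]{RG}. The function $\psi$ is invariant under conjugation, and
$$\varphi(U^n)=\psi(U^n)=n,\qquad|\varphi(A)-\psi(A)|\leq3,\qquad|\varphi(AA')-\varphi(A)-\varphi(A')|\leq3.$$
So $\varphi(A_i)\geq m-3$ for each remaining factor, and
$$0=\varphi(1)\geq l(m-3)-3(l-1)=l(m-6)+3>0.$$
This is a contradiction. \,\,\,$\endpf$

\section{Zero Loci in Rational Varieties}\label{zeroloci}

The proof of Theorem \ref{zero} uses a first blow-up to make the normal bundle of $Y$ extend to the ambient variety. A second blow-up turns $Y$ into a zero locus inside a divisor. The following lemma then removes the divisor from the picture.

\begin{lemma}\label{glue}
Let $E$ be a smooth divisor in a smooth variety $B$. Let $\mathcal A$ be a vector bundle on $B$, and let $s_0$ be a transversal section of $\mathcal A|_E$. Then there is an extension
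$$0\longrightarrow\mathcal A\longrightarrow\mathcal E\longrightarrow\cO_B(E)\longrightarrow0$$
and a transversal section of $\mathcal E$ that has the same zero scheme as $s_0$.
\end{lemma}

{\noindent\bf Proof of Lemma \ref{glue}.}
Let $e$ be the canonical section of $\cO_B(E)$. Cover $B$ by affine open subsets $U_i$, and choose $s_i\in\mathcal A(U_i)$ restricting to $s_0$ on $E\cap U_i$. On $U_i\cap U_j$, there is a unique homomorphism $u_{ij}:\cO_B(E)\rightarrow\mathcal A$ with $u_{ij}(e)=s_i-s_j$. By uniqueness, $u_{ij}+u_{jk}=u_{ik}$.

Glue the bundles $(\mathcal A\oplus\cO_B(E))|_{U_i}$, passing from the $j$-th chart to the $i$-th by $(a,\lambda)\mapsto(a+u_{ij}(\lambda),\lambda)$. The result is an extension $\mathcal E$ as in the statement, and the local sections $(s_i,e)$ glue to a global section. Its zero scheme is that of $s_0$ in $E$, which is smooth of codimension $\rk\mathcal A+1$ in $B$. \,\,\,$\endpf$
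\medskip

{\noindent\bf Proof of Theorem \ref{zero}.}
Embed $Y$ in $\mathbb P^N$ with positive codimension, and let $\mathcal N$ be its normal bundle. As a quotient of $T_{\mathbb P^N}|_Y$, it is globally generated. Hence there is a morphism $\gamma:Y\rightarrow\Gr$ to a Grassmannian with $\gamma^*\mathcal Q\cong\mathcal N$, where $\mathcal Q$ is the universal quotient bundle.

Consider the deformation to the normal cone \cite[\S5.1]{Fu},
$$M:={\rm Bl}_{Y\times\{0\}}(\mathbb P^N\times\mathbb P^1).$$
Its exceptional divisor is $E_1=\mathbb P(\mathcal N\oplus\cO_Y)$. Let $\sigma:Y\rightarrow E_1\subset M$ be the section $\mathbb P(\cO_Y)$. The projection $E_1\rightarrow Y$ gives $\sigma^*T_{E_1}=T_Y\oplus\mathcal N$. The strict transform of $Y\times\mathbb P^1$ is isomorphic to $Y\times\mathbb P^1$ and meets $E_1$ transversally along $\sigma(Y)$. Its $\mathbb P^1$-direction is a trivial complement to $\sigma^*T_{E_1}$. Therefore
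\begin{equation}\label{split}
\sigma^*T_M=T_Y\oplus\mathcal N\oplus\cO_Y,
\end{equation}
where the first summand is the image of $d\sigma$. These summands are the three weight spaces of the $\mathbb G_m$-action induced from $\mathbb P^1$.

Now embed $Y$ in $M\times\Gr$ by $\iota:=(\sigma,\gamma)$. By (\ref{split}), the subbundle $\mathcal N\oplus\cO_Y\oplus\gamma^*T_{\Gr}$ of $\iota^*T_{M\times\Gr}$ is complementary to the image of $d\iota$. So the normal bundle of $\iota$ is isomorphic to
$$\gamma^*\mathcal A_0\oplus\cO_Y,\qquad\mathcal A_0:=\mathcal Q\oplus T_{\Gr}.$$

Let $B$ be the blow-up of $M\times\Gr$ along $\iota(Y)$, and let $g:B\rightarrow\Gr$ be the projection. The exceptional divisor is
$$\rho:E=\mathbb P(\gamma^*\mathcal A_0\oplus\cO_Y)\longrightarrow Y.$$
We have $g|_E=\gamma\circ\rho$, and $\cO_B(E)|_E$ is the tautological line bundle. Projecting the tautological inclusion to the first summand gives a section $s_0$ of $\mathcal A|_E$, where $\mathcal A:=g^*\mathcal A_0\otimes\cO_B(-E)$. This section is transversal, and its zero scheme is $\mathbb P(\cO_Y)\cong Y$. Lemma \ref{glue} now gives Property (A). Property (B) holds by construction.

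Finally, suppose that $Y$ is of Lefschetz type. Grassmannians are of Lefschetz type as well, and a blow-up is the union of an open subset of the original variety and a projective bundle over the center. So $B$ is of Lefschetz type by Lemma \ref{kunneth}. \,\,\,$\endpf$

\section{Exceptional Collections via Central Characters}\label{equiv}

Throughout this section, we keep the notation (\ref{data}), (\ref{Xd}) and the hypotheses of Theorem \ref{defect}. We write $X:=X_d$ and $r:=\rk\mathcal V\geq2$.

\subsection{Geometry of \texorpdfstring{$X_d$}{X}}

The section $f$ is transversal, with zero scheme
$$Z=Y\times\prod\nolimits_{j=1}^d\mathbb P(V_j).$$
Let $\pi:X\rightarrow P$ be the projection. Put $D:=\pi^{-1}(Z)=\mathbb P(\mathcal V^\vee|_Z)$, with inclusion $i:D\rightarrow X$ and projection $\varpi:D\rightarrow Z$.
\medskip

{\noindent\bf Proof of part (A) of Theorem \ref{defect}.}
Over $P\setminus Z$, the scheme $X$ is the projectivization of the kernel of $f:\mathcal V^\vee\rightarrow\cO$, which is a vector bundle of rank $r-1$. In a local trivialization of $\mathcal V$, the equation of $X$ is $\sum_kf_k\xi_k=0$. Along $D$, its differential is $\sum_k\xi_k\,df_k$, which is nonzero by transversality. Hence $X$ is smooth of pure dimension $\dim P+r-2$.

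Since $\dim D=\dim P-1$, the open set $X\setminus D$ is dense. So $X$ is irreducible and rational. It is of Lefschetz type by Lemma \ref{kunneth}, applied to $D$ and $X\setminus D$. The formula for its dimension follows from $\dim P=\dim B+2d$ and $r=\dim B-\dim Y+d$. \,\,\,$\endpf$
\medskip

All functors below are derived. We use the following result of Orlov \cite[Proposition 2.10]{Or06}.

\begin{theorem}\label{cayley}
The functors
$$\Phi_0:=i_*\varpi^*:\Db(Z)\rightarrow\Db(X),\qquad\Phi_k:=\pi^*(-)\otimes\cO_X(k):\Db(P)\rightarrow\Db(X)$$
are fully faithful, and there is a semiorthogonal decomposition
$$\Db(X)=\big\langle\Phi_0\Db(Z),\ \Phi_1\Db(P),\ \dots,\ \Phi_{r-1}\Db(P)\big\rangle.$$
\end{theorem}

In particular,
\begin{equation}\label{rank}
\rk K_0(X)=2^d\rk K_0(Y)+(r-1)3^d\rk K_0(B).
\end{equation}

\subsection{Equivariant \texorpdfstring{$K$}{K}-theory of \texorpdfstring{$X_d$}{X}}

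Let $G:=\prod_j\mathrm{SL}(V_j)$ act trivially on $(B,\mathcal E)$ and naturally on the planes. The section $f$ is invariant, so $G$ acts on $X$. The center of $G$ acts trivially on $P$ and on $\mathcal V$. It therefore acts trivially on $Z$, $X$ and $\cO_X(1)$ as well.

Identify the character group of the center with $\{0,1\}^d$, with addition modulo $2$. Let $T$ be one of $P$, $Z$, $X$. Every equivariant complex on $T$ is the direct sum of its isotypic components for the center. Thus the equivariant Grothendieck group $K_0^G(T)$ is graded by $\{0,1\}^d$. It is a graded module over the representation ring
$$R(G)=\mathbb Z[v_1,\dots,v_d],\qquad v_j:=[V_j],$$
where the degree of $v_j$ is the $j$-th basis vector. Hence the quotient
$$\overline K(T):=K_0^G(T)/(v_1,\dots,v_d)K_0^G(T)$$
is graded too. We denote its components by $\overline K(T)_\epsilon$. For $\epsilon\in\{0,1\}^d$, let $\cO(\epsilon)$ be the line bundle of multidegree $\epsilon$ on $\prod_j\mathbb P(V_j)$. Its central character is $\epsilon$. Define
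$$\theta_\epsilon:K_0(Y)\longrightarrow\overline K(X)_\epsilon,\qquad\theta_\epsilon(a):=\Phi_0\big(a\boxtimes\cO(\epsilon)\big).$$

\begin{lemma}\label{blocks}
\begin{enumerate}[label={\rm(\alph*)}]
\item For $\epsilon\neq0$, the map $\theta_\epsilon$ is surjective.
\item $\rk\overline K(X)_0\leq\rk K_0(X)-(2^d-1)\rk K_0(Y)$.
\end{enumerate}
\end{lemma}

{\noindent\bf Proof of Lemma \ref{blocks}.}
The right adjoint $\Phi_k^!$ of $\Phi_k$ is $\varpi_*i^!$ for $k=0$, and $\pi_*(-\otimes\cO_X(-k))$ for $k\geq1$. All of these functors and their adjunction maps are defined on equivariant derived categories, compatibly with forgetting the action.

Given an equivariant complex $F$ on $X$, put $F_r:=F$ and
$$F_k:={\rm Cone}\big(\Phi_k\Phi_k^!F_{k+1}\rightarrow F_{k+1}\big),\qquad k=r-1,\dots,0.$$
By Theorem \ref{cayley}, the complex underlying $F_0$ is acyclic. Hence $K_0^G(X)$ is spanned by the image of $K_0^G(Z)$ under $\Phi_0$ and the images of $K_0^G(P)$ under $\Phi_1,\dots,\Phi_{r-1}$. These maps are $R(G)$-linear and preserve degrees. We obtain a graded surjection
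\begin{equation}\label{surj}
\overline K(Z)\oplus\overline K(P)^{\oplus(r-1)}\longrightarrow\overline K(X).
\end{equation}

Since $G$ acts trivially on $B$ and $Y$, we have $K_0^G(B)=R(G)\otimes K_0(B)$, and likewise for $Y$. The equivariant projective bundle theorem \cite{Th} then yields
$$\overline K(P)=\bigoplus_{n\in\{0,1,2\}^d}K_0(B)\boxtimes\cO(n),\qquad\overline K(Z)=\bigoplus_{\epsilon\in\{0,1\}^d}K_0(Y)\boxtimes\cO(\epsilon).$$
The center acts trivially on ${\rm Sym}^2V_j$, so $\overline K(P)$ is concentrated in degree $0$. In $\overline K(Z)$, the summand indexed by $\epsilon$ has degree $\epsilon$. Both statements now follow from (\ref{surj}) and (\ref{rank}). \,\,\,$\endpf$
\medskip

Fix $t\in G$ acting on each $V_j$ with eigenvalues $\pm\sqrt{-1}$. The trace of $t$ is the ring homomorphism $R(G)\rightarrow\mathbb Z$ that sends every $v_j$ to $0$. For equivariant complexes $F,F'$ on $X$, the spaces $\Ext_X^n(F,F')$ are representations of $G$. Put
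$$\chi_t(F,F'):=\sum\nolimits_n(-1)^n\,{\rm tr}\big(t\,|\,\Ext_X^n(F,F')\big).$$
This number vanishes if either argument has the form $V_j\otimes F''$. So $\chi_t$ descends to an integral bilinear form on $\overline K(X)$.

\begin{lemma}\label{isom}
For all $\epsilon$ and all $a,a'\in K_0(Y)$, we have $\chi_t(\theta_\epsilon(a),\theta_\epsilon(a'))=\chi(a,a')$.
\end{lemma}

{\noindent\bf Proof of Lemma \ref{isom}.}
Let $A,A'\in\Db(Y)$. The functor $\Phi_0$ is fully faithful and equivariant. Together with the K\"unneth formula, this gives isomorphisms of representations
$$\Ext_X^n\big(\Phi_0(A\boxtimes\cO(\epsilon)),\Phi_0(A'\boxtimes\cO(\epsilon))\big)\cong\Ext^n_Z\big(A\boxtimes\cO(\epsilon),A'\boxtimes\cO(\epsilon)\big)\cong\Ext_Y^n(A,A').$$
The group $G$ acts trivially on the last space. \,\,\,$\endpf$

\subsection{The length of an exceptional collection}

We need the following consequence of the rigidity of exceptional objects \cite[Lemma 2.2]{Po}.

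\begin{proposition}\label{lin}
Let a connected, simply connected semisimple group $G$ act on a smooth projective variety $X$. Then every exceptional object of $\Db(X)$ is isomorphic to the complex underlying a bounded complex of $G$-equivariant coherent sheaves.
\end{proposition}

{\noindent\bf Proof of part (B) of Theorem \ref{defect}.}
Let $F_1,\dots,F_l$ be an exceptional collection on $X$. By Proposition \ref{lin}, we may take each $F_k$ to be equivariant. An exceptional object is indecomposable, so only one isotypic component of $F_k$ for the center is nonzero in the derived category. Let $\epsilon_k$ be the corresponding character. Then the class of $F_k$ lies in $\overline K(X)_{\epsilon_k}$.

The identity of $F_k$ is $G$-invariant and spans $\Ext^*_X(F_k,F_k)$, while $\Ext_X^*(F_j,F_k)=0$ for $j>k$. Hence
\begin{equation}\label{gram}
\chi_t(F_k,F_k)=1,\qquad\chi_t(F_j,F_k)=0\ \ \text{for }j>k.
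\end{equation}
Let $l_\epsilon$ be the number of indices $k$ with $\epsilon_k=\epsilon$.

By (\ref{gram}), the classes of the $F_k$ are linearly independent in $\overline K(X)$. Lemma \ref{blocks}(b) therefore gives
\begin{equation}\label{even}
l_0\leq\rk K_0(X)-(2^d-1)\rk K_0(Y).
\end{equation}

Next, fix $\epsilon\neq0$. By Lemma \ref{blocks}(a), each $F_k$ with $\epsilon_k=\epsilon$ has class $\theta_\epsilon(a_k)$ for some $a_k\in K_0(Y)$. By Lemma \ref{isom} and (\ref{gram}), these $a_k$ form a numerically exceptional sequence on $Y$. Thus
\begin{equation}\label{odd}
l_\epsilon\leq\rk K_0(Y)-\delta_{\rm num}(Y).
\end{equation}

Adding (\ref{even}) and the $2^d-1$ inequalities (\ref{odd}), we get
$$l\leq\rk K_0(X)-(2^d-1)\,\delta_{\rm num}(Y).$$
This proves Theorem \ref{defect}. \,\,\,$\endpf$

\section{Finite-Dimensional DG Algebras and the Main Theorem}\label{dg}

The following theorem of Efimov \cite{Ef} enters only into Property (C) of Theorem \ref{main}.

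\begin{theorem}\label{efimov}
Let $X$ be a smooth projective variety such that the class of the structure sheaf of the diagonal lies in the image of $K_0(X)\otimes K_0(X)\rightarrow K_0(X\times X)$. Then the DG category $\Db(X)$ embeds fully faithfully in a proper pretriangulated DG category with a full exceptional collection.
\end{theorem}

It has the following known consequence (compare \cite{Or20,Ef}).

\begin{lemma}\label{fd}
If $X$ is of Lefschetz type, then $\Db(X)$ is equivalent to the DG category of perfect modules over a smooth finite-dimensional DG algebra.
\end{lemma}

{\noindent\bf Proof of Lemma \ref{fd}.}
By Lemma \ref{kunneth}(c) and Theorem \ref{efimov}, $\Db(X)$ embeds in a proper DG category $\mathcal T$ with a full exceptional collection. Let $\mathcal C$ be a strictly unital minimal $A_\infty$-model of that collection. It is directed and has finite-dimensional morphism spaces.

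The category $\mathcal T$ is equivalent to the DG category of finite-dimensional strictly unital $A_\infty$-modules over $\mathcal C$. In the latter, morphism complexes are computed from the reduced bar construction of $\mathcal C$. That construction is finite-dimensional because $\mathcal C$ is directed. So the endomorphism DG algebra of every object of $\mathcal T$ has a finite-dimensional model.

Apply this to a classical generator of $\Db(X)$, which exists by \cite{BV}. The resulting finite-dimensional DG algebra has $\Db(X)$ as its category of perfect modules. It is smooth because $X$ is smooth and smoothness is a Morita invariant. \,\,\,$\endpf$
\medskip

{\noindent\bf Proof of Theorem \ref{main}.}
Let $Y$ be a Dolgachev surface of type $(3,5)$. By \S\ref{dolg} and Lemma \ref{vial}, it is of Lefschetz type and $\delta_{\rm num}(Y)\geq1$. Choose $(B,\mathcal E,s)$ as in Theorem \ref{zero}.

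For $k\geq0$, a point of $\mathbb P^k$ is cut out by $k$ linear forms. So $Y$ is also the zero scheme of a transversal section of $\mathcal E\oplus\cO(1)^{\oplus k}$ on $B\times\mathbb P^k$, which is again rational and of Lefschetz type. Apply Theorem \ref{defect} to this triple, with any $d$ such that $2^d-1\geq b$. We obtain a variety of dimension
$$2\dim B+2k+3d-4$$
that satisfies Properties (A) and (B). It satisfies Property (C) by Lemma \ref{fd}. Using two consecutive values of $d$ and letting $k$ vary, we reach every sufficiently large dimension. \,\,\,$\endpf$

\end{document}
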